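# Stability and Constant-Cost Communication via Dominated Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harms, Wild, and Zamaraev proved that a hereditary graph class of bounded twin-width has constant-size adjacency sketches if and only if it is stable. Their protocol for distances in planar graphs follows from this theorem, whose proof rests on a structure theorem for stable graphs. We give a short proof from the definitions, with explicit bounds. It has two steps. (1) The 1-entries of a matrix of bounded twin-width can be covered, with bounded overlap, by rectangles that are each dominated by one row or column. (2) In a stable matrix, such covers give a reduction to Equality. Replacing the first step gives the corresponding theorems for interval graphs, permutation graphs, and monogenic bipartite classes.

## 1 Introduction

With shared randomness, two players can test whether their inputs are equal using a constant number of bits, but they cannot test which input is larger. So if they hold vertices of a graph and want to decide adjacency at constant cost, the graph must not encode large instances of Greater-Than. A class with this property is called *stable*.

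Harms, Wild, and Zamaraev [HWZ25] showed that stability is also sufficient in several families of graphs, using a different decomposition for each. We organize this paper around two questions about their results.

**Question I.** Why is stability sufficient for graphs of bounded twin-width?

**Question II.** Does the same reason apply to the other families?

### 1.1 Results

**Question I.** The first theorem of [HWZ25], on planar graphs, is deduced there from the following general result, which we take as their main theorem. Definitions are in Sections 2 and 4.

**Theorem 1.1** ([HWZ25]). *A hereditary graph class of bounded twin-width has a constant-size adjacency sketch (equivalently, a constant-size probabilistic universal graph) if and only if it is stable.*

Our proof cites no other result. The sufficiency direction consists of Proposition 2.1 and Lemmas 3.2 and 4.2. For graphs of twin-width at most $d$ and chain number at most $k$, where $d,k\ge1$, it gives equality-based labels of size $(d+4)^{O(k)}$ and a protocol with $O(kd^2)$ Equality queries.

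**Corollary 1.2** ([HWZ25]). *A stable class of bounded twin-width has a constant-size sketch for each fixed first-order formula $\phi(x,y)$. In particular, for fixed $r$, deciding $\mathsf{dist}(x,y)\le r$ in planar graphs has constant cost.*

The corollary uses the same cited facts about twin-width and first-order logic as in [HWZ25].

**Question II.** The answer is yes: only the construction of the cover changes.

**Theorem 1.3** ([HWZ25]). *Let $\mathcal F$ be a hereditary class consisting of interval graphs, of permutation graphs, or of $H$-free bipartite graphs, where the class of all $H$-free bipartite graphs has at most factorial speed. Then $\mathcal F$ has a constant-size adjacency sketch if and only if it is stable.*

For interval and permutation graphs our sketch size is exponential in the chain number, whereas the longer arguments of [HWZ25] give polynomial bounds.

### 1.2 Earlier Work

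**The original proof.** In [HWZ25], Theorem 1.1 is reduced to bipartite graphs using preservation theorems for first-order transductions. It is then derived from the Main Lemma of Gajarský, Pilipczuk, and Toruńczyk [GPT22], which uses convex contraction sequences and flips to produce star forests of smaller quasi-ladder index. Our proof of Theorem 1.1 needs none of these.

**Recursion on covers.** The closest work is by Dreier, Gajarský, and Pilipczuk [DGP26]. They cover the edges by dominated subgraphs with bounded overlap, complement, and recurse, bounding the depth by stability. Section 3 shares this outline, and related recursions appear in [OPS22, HZ24].

The decomposition of [DGP26] also yields Theorem 1.1, and it applies more widely. However, it needs dominating vertices on a *prescribed* side of the bipartition. These are found using Haussler's packing lemma and a transitivity lemma for near-twins. To apply it to stable classes of bounded twin-width, one also needs the theorems that these classes are monadically stable and have linear neighborhood complexity.

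Our simplification is to allow each rectangle to be dominated from *either* side, and to compensate by first splitting the matrix along one arbitrary row and one arbitrary column. These weaker covers can be read directly from a contraction sequence, without using stability.

**Freezing parts.** Stopping each part of a contraction sequence at a suitable time is an idea used in [GPT22], and parts with a complete neighbor drive the coloring argument of [BGK+24]. Drabik et al. [DDG+26] construct sparse quotients and neighborhood covers for bounded merge-width, with an easier argument for twin-width. Lemma 4.2 should be regarded as a variant of these arguments.

**Special cases.** Distances in planar graphs have a short direct treatment by weak coloring numbers [EHK22], which we do not claim to improve. Harms and Zamaraev [HZ24] recover most cases of Theorem 1.3 from more general theorems, using Gyárfás decompositions. We borrow that decomposition for Lemma 5.3.

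### 1.3 Organization

Section 2 gives definitions, and Section 3 turns covers into labels. Sections 4 and 5 answer Questions I and II. Appendix A proves the necessity of stability. For completeness, Appendix B gives short versions of known proofs of the two remaining main results of [HWZ25], on Cartesian products and on the incompleteness of Equality.

## 2 Preliminaries

### 2.1 Matrices and Stability

Graphs are finite and simple, and $\Gamma(v)$ is the neighborhood of $v$. Matrices are finite and Boolean, and the *complement* of $M$ is $1-M$. A *line* is a row or a column. A *rectangle* $A\times B$ is given by non-empty sets $A$ of rows and $B$ of columns, and we also regard it as a submatrix. A line *meets* the rectangle if it is one of these rows or columns. When convenient, we view a matrix as a bipartite graph on its lines.

The *chain number* $\mathsf{ch}(M)$ is the largest $k$ for which there are rows $a_1,\dots,a_k$ and columns $b_1,\dots,b_k$ with
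$$M(a_i,b_j)=1\iff i\le j .$$
For a graph $G$, we define $\mathsf{ch}(G)$ in the same way from its adjacency matrix $\mathrm{Adj}_G$, but require the $2k$ vertices to be distinct. A class is *stable* if its chain number is bounded.

**Proposition 2.1.** $\mathsf{ch}(\mathrm{Adj}_G)\le 2\,\mathsf{ch}(G)$.

*Proof.* Take a chain of length $m$ in $\mathrm{Adj}_G$. The $a_i$ are distinct, and so are the $b_j$. Join the indices $i$ and $j$ when $a_i=b_j$ as vertices. The diagonal is zero, so this forces $j<i$. Each index is thus joined to at most one smaller index, and we obtain a forest. An independent set of at least $m/2$ indices gives a chain in $G$. ∎

### 2.2 Sketches and Equality-Based Labels

A *constant-size adjacency sketch* for a class $\mathcal F$ consists of a finite set $\Sigma$ and a decoder $D:\Sigma^2\to\{0,1\}$. Each $G\in\mathcal F$ must have a random map $\mathsf{sk}:V(G)\to\Sigma$ such that, for each pair $u,v$, the value $D(\mathsf{sk}(u),\mathsf{sk}(v))$ equals $\mathrm{Adj}_G(u,v)$ with probability at least $2/3$. Viewing $D$ as a graph on $\Sigma$ gives a *probabilistic universal graph*. Sending $\mathsf{sk}(u)$ to the other player gives a constant-cost protocol.

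An *equality-based label of size $L$* consists of at most $L$ bits and at most $L$ integers, called *codes*. The decoder sees the bits of two labels and learns which codes of one equal which codes of the other. It must always answer correctly. Hashing the codes independently and uniformly into $[3L^2]$ preserves all $L^2$ comparisons with probability at least $2/3$. So equality-based labels of constant size give a constant-size sketch.

It suffices to label the lines of $\mathrm{Adj}_G$, since each vertex can store the labels of its row and its column.

Stability is necessary for a constant-size sketch (Appendix A), so from now on we prove sufficiency.

## 3 Connections: Covers and Stability

**Definition 3.1** (Dominated Cover). A rectangle $A\times B$ is *dominated* in $M$ if some row of $M$ is all 1 on $B$, or some column of $M$ is all 1 on $A$. The dominating line need not meet the rectangle.

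A *$K$-cover* of $M$ is a family of dominated rectangles that together contain every 1-entry, such that each line meets at most $K$ of them. The rectangles may overlap and may contain zeros.

We call $M$ *$K$-coverable* if every submatrix of $M$, and the complement of every submatrix, has a $K$-cover.

**Lemma 3.2.** *Let $K\ge1$. The $K$-coverable matrices $M$ with $\mathsf{ch}(M)\le k$ have equality-based labels of size $(K+1)^{4k+3}$. They also have deterministic protocols using at most $(4k+3)(K+1)^2$ Equality queries and one further bit.*

*Proof.* Call a rectangle $A\times B$ *framed* in a matrix $N$ if, for some $c\in\{0,1\}$, a row of $N$ is constantly $c$ on $B$ and a column of $N$ is constantly $1-c$ on $A$.

**One step.** Let $N$ be a submatrix of $M$. Pick any row $x_N$ and any column $y_N$ of $N$, and split the lines of $N$ into
$$X_c=\{x: N(x,y_N)=c\},\qquad Y_c=\{y:N(x_N,y)=c\}\qquad(c=0,1).$$
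Ignoring empty products, define the *children* of $N$ to be:

1. the rectangles $X_0\times Y_1$ and $X_1\times Y_0$;
2. the rectangles in a $K$-cover of the submatrix $X_0\times Y_0$;
3. the rectangles in a $K$-cover of the complement of the submatrix $X_1\times Y_1$.

Every child is framed in $N$. Those of type 1 are framed by $x_N$ and $y_N$. A child of type 2 has a row that is 1 on its columns, or a column that is 1 on its rows. Together with $y_N$ or $x_N$, respectively, this line frames it. Type 3 is the same with 0 and 1 exchanged.

Each line meets at most $K+1$ children. An entry in no child lies in some $X_c\times Y_c$ and has value $c$. Therefore
$$N(x,y)=N(x,y_N)\quad\text{whenever $(x,y)$ lies in no child of $N$.}\tag{1}$$

**Decomposition tree.** Start from $M$ and take children repeatedly. We claim that the resulting tree has depth at most $4k+2$.

Consider a path $M=N_0,N_1,\dots,N_h$ down the tree. Let row $x_i$ and column $y_i$ frame $N_i$ in $N_{i-1}$, with values $c_i$ and $1-c_i$. For $i<j$, the lines $x_j,y_j$ belong to $N_i$, so
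$$M(x_i,y_j)=c_i,\qquad M(x_j,y_i)=1-c_i .$$
If $h\ge4k+3$, then $2k+2$ indices share a value of $c_i$. Keep these indices, reverse their order if the value is 0, and renumber them. Now $M(x_i,y_j)$ is 1 for $i<j$ and 0 for $i>j$. So $a_i=x_{2i-1}$ and $b_i=y_{2i}$ form a chain of length $k+1$, a contradiction.

**Labeling scheme.** Give each node of the tree a distinct code. A line meets at most $\sum_{i=0}^{4k+2}(K+1)^i\le (K+1)^{4k+3}$ nodes. Its label lists their codes, deepest first. A row $x$ also stores the bit $N(x,y_N)$ for each listed node $N$.

**Decoder.** Find the first code in the row's list that also occurs in the column's list, and output the corresponding bit. Such a code exists, because both lines meet the root. It names a deepest node containing $(x,y)$, so the output is correct by (1).

**Protocol.** The players descend from the root. At each node, they compare their lists of at most $K+1$ children and move to a common child. If there is none, the row player announces the bit in (1). ∎

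## 4 Question I. Bounded Twin-Width

### 4.1 Covers from Contraction Sequences

**Definition 4.1** (Twin-Width). A graph $G$ has *twin-width* at most $d$ if we can pass from the partition $\{V(G)\}$ to the partition into singletons, splitting one part in two at each step, so that the following always holds. For each part $U$, at most $d$ other parts have both an edge and a non-edge to $U$.

We use the corresponding notion for matrices. A *splitting sequence* gives a partition of the rows and a partition of the columns at each time $1,\dots,m$. Both partitions start with one part and end with singletons. Each step splits at most one row part, and at most one column part, in two.

A *block* is the product of a row part and a column part at the same time. It is *mixed* if it is not constant. The sequence has *width* at most $w$ if, at each time, each part belongs to at most $w$ mixed blocks.

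**Lemma 4.2.** *A matrix with a splitting sequence of width at most $w$ has a $(w+2)$-cover.*

*Proof.* For each line $v$ containing a 1, let $t(v)$ be the first time at which the part containing $v$ belongs to an all-1 block. This happens by time $m$. Let $F(v)$ be that part, and call it *frozen*.

Every line of $F(v)$ has shared a part with $v$ up to time $t(v)$, so it has the same values of $t$ and $F$. Hence distinct frozen parts are disjoint, and each frozen part $F$ has a freezing time $t(F)$. Moreover,
$$\text{at time $t(v)$, the part $F(v)$ belongs to at most $w+1$ blocks containing a 1.}\tag{2}$$
This is clear if $t(v)=1$. Otherwise, one step earlier, the part containing $v$ belonged to no all-1 block. So all its 1s lay in at most $w$ mixed blocks, and one step creates at most one more part on the opposite side.

For each frozen row part $F$, take the rectangle
$$R_F=F\times\{y:\ \text{column $y$ has a 1 in $F$, and } t(y)\ge t(F)\}.$$
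Do the same for frozen column parts, with rows and columns exchanged, and discard empty products.

Each $R_F$ is dominated, since $F$ belongs to an all-1 block. A 1-entry $(x,y)$ lies in $R_{F(x)}$ if $t(x)\le t(y)$, and in $R_{F(y)}$ otherwise.

It remains to bound the overlap, and by symmetry we consider a column $y$. Apart from $R_{F(y)}$, it meets only rectangles $R_F$ where $F$ is a row part with $t(F)\le t(y)$ in which $y$ has a 1. Each such $F$ is a union of row parts at time $t(y)$. One of those parts forms, with $F(y)$, a block containing a 1. The sets $F$ are disjoint, so by (2) there are at most $w+1$ of them. ∎

*Proof of Theorem 1.1.* Let $G$ have twin-width at most $d$ and chain number at most $k$. Use its sequence of partitions on both the rows and the columns of $\mathrm{Adj}_G$. This is a splitting sequence of width at most $d+1$, where the extra 1 accounts for the diagonal block.

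Restricting to a submatrix or complementing does not increase the width. So $\mathrm{Adj}_G$ is $(d+3)$-coverable by Lemma 4.2. Its chain number is at most $2k$ by Proposition 2.1. Lemma 3.2 now gives equality-based labels of size $(d+4)^{8k+3}$ for its lines, and a protocol with $O(kd^2)$ queries. The converse is Proposition A.1. ∎

### 4.2 First-Order Formulae and Distances

A *first-order transduction* takes a fixed number of copies of a graph, colors the vertices with a fixed number of colors, defines new edges by a fixed formula, and passes to an induced subgraph. The formula may use the colors and may recognize copies of the same vertex. The following is used only for Corollary 1.2.

**Theorem 4.3** ([BKTW22, NMP+21]). *Every first-order transduction of a stable class of bounded twin-width is stable and has bounded twin-width. Planar graphs have bounded twin-width.*

*Proof of Corollary 1.2.* For each graph $G$ in the class, possibly colored, take two copies of $V(G)$. Join $u$ in the first copy to $v$ in the second when $G\models\phi(u,v)$. This is a transduction, so by Theorems 4.3 and 1.1 the resulting graphs have a constant-size sketch. Give each vertex of $G$ the sketches of both its copies.

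Planar graphs are stable, because a chain of length 5 contains $K_{3,3}$. For fixed $r$, the condition $\mathsf{dist}(x,y)\le r$ is first-order. ∎

## 5 Question II. The Other Families

By Lemma 3.2, Theorem 1.3 reduces to constructing covers. In each construction we may treat connected components separately and ignore isolated vertices.

### 5.1 Interval & Permutation Graphs

A *dominance matrix* has its lines represented by points in the plane, with $M(x,y)=1$ exactly when $x_1<y_1$ and $x_2<y_2$.

**Lemma 5.1.** *Every dominance matrix has a 5-cover.*

*Proof.* Assume that the bipartite graph is connected and has an edge. Let $a$ be a row with least first coordinate, and $b$ a column with least second coordinate. Let $P$ be a shortest path from $a$ to $b$.

We claim that every edge $xy$ has an end with a neighbor on $P$. Suppose not, and let $x'y'$ be an edge of $P$, where $x,x'$ are rows. Since $xy'$ is a non-edge, $y'_1\le x_1$ or $y'_2\le x_2$. Since $x'y$ is also a non-edge, these alternatives give, respectively,

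1. $x'_1<y'_1\le x_1$ and $y_2\le x'_2<y'_2$;
2. $x'_2<y'_2\le x_2$ and $y_1\le x'_1<y'_1$.

Consecutive edges of $P$ have the same type, because $x_1<y_1$. But the edge at $a$ is not of type 2, since $a_1\le x_1<y_1$. The edge at $b$ is not of type 1, since $b_2\le y_2$. This contradiction proves the claim.

For each $p\in P$, take the rectangle with sides $\Gamma(p)$ and $\Gamma(\Gamma(p))$, which is dominated by $p$. By the claim, these rectangles cover all edges. A line meeting the rectangle of $p$ is within distance 2 of $p$. Since $P$ is a shortest path, this holds for at most five choices of $p$. ∎

**Corollary 5.2.** *Adjacency matrices of interval graphs and of permutation graphs are 15-coverable.*

*Proof.* A conjunction of at most two inequalities, each comparing a function of $x$ with a function of $y$, defines a dominance matrix. To see this, negate coordinates as needed, and make weak inequalities strict by a small shift.

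Represent an interval graph by intervals $[\ell(x),r(x)]$ with distinct endpoints. Its matrix has a 1 exactly when
$$\ell(x)<\ell(y)<r(x)\quad\text{or}\quad \ell(y)<\ell(x)<r(y).$$
It has a 0 exactly when $r(x)<\ell(y)$, or $r(y)<\ell(x)$, or $\ell(x)\le\ell(y)\le\ell(x)$.

Represent a permutation graph by points with distinct coordinates, two being adjacent when one is strictly below and to the left of the other. Its matrix has a 0 exactly when $x_1\le y_1$ and $x_2\ge y_2$, or the same holds with $x,y$ exchanged.

In both cases, the matrix and its complement are entrywise ORs of at most three dominance matrices. This property passes to submatrices. A rectangle dominated in one term is dominated in the OR, so we can take the union of the covers from Lemma 5.1. ∎

### 5.2 Monogenic Bipartite Classes

Bipartite graphs here have a fixed bipartition, and induced copies must respect it up to exchanging the sides. We need three graphs:

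- $P_7$ is the path on seven vertices.
- $S_{1,2,3}$ consists of three paths, of lengths 1, 2, and 3, with a common end.
- $F^*_{p,p}$, for $p\ge1$, has two vertices on one side. On the other side, they have $p$ private neighbors each, one common neighbor, and one common non-neighbor.

Each of these is isomorphic to its bipartite complement.

We use the same classification as [HWZ25], due to [All09, LZ17]: *if there are at most $2^{O(n\log n)}$ $H$-free bipartite graphs on vertex set $[n]$, then $H$ is an induced subgraph of $P_7$, of $S_{1,2,3}$, or of some $F^*_{p,p}$.*

**Lemma 5.3.** *Every bipartite graph $G$ that is $P_7$-free or $S_{1,2,3}$-free has a 6-cover.*

*Proof.* Assume that $G$ is connected and has an edge.

**Decomposition tree.** We build the Gyárfás decomposition. Its nodes are pairs $(C,B)$, where $C$ is a connected vertex set and $B\subseteq C$ is called the *bag*. The root has $C=V(G)$ and any single vertex as its bag. Given a node $(C,B)$, for each component $C'$ of $G[C\setminus B]$, choose a *hook* $h\in B$ with a neighbor in $C'$. Create the child $(C',\Gamma(h)\cap C')$.

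At each node, take the rectangle with sides $B$ and $\Gamma(B)\cap C$, unless the latter set is empty. It is dominated, since the vertices of $B$ have a common neighbor. An edge is covered at the deepest node whose set $C$ contains both its ends, because one of those ends must be in the bag.

**Overlap.** Fix a vertex $v$. The nodes with $v\in C$ form a path $(C_0,B_0),\dots,(C_m,B_m)$, with $v\in B_m$. Let $h_i\in B_{i-1}$ be the hook of node $i$. It is adjacent to all of $B_i$ and, for $i<m$, to nothing in $C_{i+1}$. Thus $h_1,\dots,h_m,v$ is an induced path. If $G$ is $P_7$-free, then $m+1\le6$, as required.

Now let $G$ be $S_{1,2,3}$-free. Suppose that $v$ has neighbors $u_i\in B_i$, $u_j\in B_j$, and $u_l\in B_l$, where $3\le i<j<l<m$. Consecutive bags lie on opposite sides, so $i,j,l$ have the same parity.

The eight vertices $h_{i-2},h_{i-1},h_i,u_i,h_j,u_j,u_l,v$ lie in distinct bags. By the property of hooks, their only edges are those of the path
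$$h_{i-2},\ h_{i-1},\ h_i,\ u_i,\ v,\ u_j,\ h_j,$$
the edge $vu_l$, and possibly $u_ih_j$. If $u_ih_j$ is absent, deleting $h_{i-2}$ leaves an $S_{1,2,3}$ centered at $v$. If it is present, deleting $u_j$ leaves one centered at $u_i$.

Hence $v$ meets at most two rectangles with index in $\{3,\dots,m-1\}$, and at most six in total. ∎

**Lemma 5.4.** *Every $F^*_{p,p}$-free bipartite graph has a $(p+2)$-cover.*

*Proof.* Fix a column $y^*$. The rows adjacent to $y^*$, together with all columns, form one dominated rectangle.

Process the other nonzero rows in order of non-increasing degree. Select a row if its neighborhood is disjoint from those of all previously selected rows. Each processed row $x$ then shares a neighbor with a selected row $s(x)$ of at least the same degree, where $s(x)=x$ if $x$ is selected.

We have $|\Gamma(x)\setminus\Gamma(s(x))|<p$. Otherwise both rows would have $p$ private neighbors, and with a common neighbor and $y^*$ they would induce $F^*_{p,p}$.

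Take the rectangle $s^{-1}(z)\times\Gamma(z)$ for each selected row $z$. For each column $y$, take
$$\{x: y\in\Gamma(x)\setminus\Gamma(s(x))\}\times\{y\}$$
if it is non-empty. These rectangles are dominated and cover the remaining edges. Each row meets at most $p$ rectangles, and each column at most three. ∎

*Proof of Theorem 1.3.* For interval and permutation graphs, combine Corollary 5.2, Proposition 2.1, and Lemma 3.2.

In the bipartite case, we may assume that $H$ is one of the three graphs above. Being $H$-free is preserved by submatrices and complements. So Lemmas 5.3 and 5.4 show that the bipartite adjacency matrices are $K$-coverable for a constant $K$. Apply Lemma 3.2, and add one bit to each label to record its side.

The converse is Proposition A.1. ∎

## Appendix A. Stability Is Necessary

The following is a standard margin argument for Greater-Than.

**Proposition A.1.** *A class with a constant-size adjacency sketch is stable.*

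*Proof.* Suppose that a graph with a chain of length $2^h$ has a sketch with values in $\Sigma$. Define random vectors $u_i,v_j\in\mathbb R^\Sigma$ by
$$u_i(\sigma)=\mathbf 1[\mathsf{sk}(a_i)=\sigma],\qquad v_j(\sigma)=D(\sigma,\mathsf{sk}(b_j)).$$
Use the inner product $\langle u,v\rangle=\mathbb E\sum_\sigma u(\sigma)v(\sigma)$. Then $\|u_i\|^2=1$ and $\|v_j\|^2\le|\Sigma|$. Also, $\langle u_i,v_j\rangle$ is at least $2/3$ for $i\le j$, and at most $1/3$ for $i>j$.

For a dyadic interval $I\subseteq[2^h]$, let $u_I$ be the average of the $u_i$ with $i\in I$. Let $I_0,I_1$ be the halves of $I$, and let $j=\max I_0$. Then $\langle u_{I_0}-u_{I_1},v_j\rangle\ge1/3$. By the parallelogram law and Cauchy–Schwarz,
$$\frac{\|u_{I_0}\|^2+\|u_{I_1}\|^2}{2}=\|u_I\|^2+\frac{\|u_{I_0}-u_{I_1}\|^2}{4}\ge\|u_I\|^2+\frac1{36|\Sigma|}.$$
Averaging over each dyadic level and summing over the $h$ levels gives $h\le36|\Sigma|$. ∎

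## Appendix B. Cartesian Products and Equality

Nothing above depends on this appendix, and we claim no new ideas in it. The first proof condenses that of [HWZ25], using the parity encoding of [EHZ23]. The second is a counting argument for a result of [HWZ25, HHH23]; see [HZ24] for a general form.

A *distance-$r$ sketch* outputs $\min(\mathsf{dist}(x,y),r+1)$ with probability at least $2/3$. An adjacency sketch together with a hashed vertex name gives a distance-1 sketch, after error reduction. Adjacency sketches also restrict to induced subgraphs. So the next statement includes the preservation of adjacency sketches by products and their induced subgraphs.

**Proposition B.1.** *Fix $r\ge1$. If $\mathcal F$ has a constant-size distance-$r$ sketch, then so does the class of Cartesian products $G_1\square\cdots\square G_n$ with $n$ arbitrary and all $G_i\in\mathcal F$.*

*Proof.* By repetition, assume that the base sketch has error at most $1/(20r)$. Let it take values in $\Sigma$, and put $m=100(r+1)^2$. Independently draw a sketch $\mathsf{sk}_i$ for each $G_i$, a uniform *bucket* $b(i)\in[m]$, and a uniform *slot* $c(i,v)\in[m]$ for each $v\in V(G_i)$.

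The sketch of $x$ is the set of triples that occur an odd number of times among
$$\big(b(i),\,c(i,x_i),\,\mathsf{sk}_i(x_i)\big),\qquad i\in[n].$$
It is a subset of the fixed set $[m]^2\times\Sigma$. The decoder computes the symmetric difference $S$ of two sketches, to which only the coordinates in $I=\{i:x_i\ne y_i\}$ contribute. If $S$ occupies at most $r$ buckets, with exactly two triples in each, the decoder applies the base decoder within each bucket and outputs the sum, capped at $r+1$. Otherwise it outputs $r+1$.

Suppose $|I|\le r$. Except with probability at most $(r^2+r)/m+1/10<1/3$, the buckets for $I$ are distinct, the two slots of each $i\in I$ differ, and the base decoder is correct on each pair in both orders. The output is then correct, since distances add over coordinates.

Suppose $|I|>r$. Choose $r+1$ coordinates of $I$, and condition on the random choices for all other coordinates. Let $U$ be the set of buckets occupied by the contribution of those others. If $|U|>2r+1$, then $S$ always occupies more than $r$ buckets. Otherwise, except with probability at most $(r+1)(3r+2)/m<1/3$, the chosen coordinates have distinct buckets outside $U$ and each has two different slots. Again $S$ occupies more than $r$ buckets, so the output is $r+1$, which is correct. ∎

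In particular, adjacency in hypercubes has constant cost. A constant-cost reduction to Equality would express it as a Boolean function of a constant number of equality tests, one for each node of the protocol tree. The next statement rules this out, so Equality is not complete for constant-cost communication.

**Proposition B.2.** *If adjacency in the $n$-dimensional hypercube is a function of $t$ tests $f_i(x)=g_i(y)$, then $n\le4\cdot8^t$.*

*Proof.* The adjacency matrix has $n2^n$ ones, and at least a $2^{-t}$ fraction of them share a pattern of test results. Let $I$ be the set of tests that succeed in this pattern.

For each $i\notin I$, color the possible codes of test $i$ independently and uniformly with 0 or 1. Keep the rows whose codes for these tests are all colored 0, and the columns whose codes are all colored 1. Each entry with the chosen pattern survives with probability at least $4^{-t}$. Fix a coloring for which at least $8^{-t}n2^n$ such entries survive.

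Group the surviving lines by their codes for the tests in $I$. The entries within groups are exactly the surviving entries with the chosen pattern, so they are all 1. Two hypercube vertices have at most two common neighbors, so each group has at most two rows or at most two columns. Its number of entries is therefore at most twice its number of lines. Summing over groups gives $8^{-t}n2^n\le2\cdot2^{n+1}$. ∎
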